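# A short proof of Strayer's characterization of colored $d$-complete and minuscule posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strayer characterized the colored posets, finite or infinite, whose order ideals carry a minuscule representation of a derived Kac–Moody algebra or an upper minuscule representation of its Borel subalgebra. We give a short, self-contained proof of both characterizations. The point is that the weights control everything. Two conditions on them are equivalent to the five coloring axioms for $d$-complete posets, and the same two conditions force the Serre relations.

## 1. The theorem

Let $\Gamma$ be a finite simple graph, whose vertices are called *colors*. Put $\theta_{ab}=2$ if $a=b$, $\theta_{ab}=-1$ if $a$ and $b$ are adjacent, and $\theta_{ab}=0$ otherwise. Let $P$ be a locally finite poset (all intervals are finite) with a surjective coloring $\kappa:P\to\Gamma$. Write $P_a$ for the set of elements of color $a$, and $N_a$ for the set of elements whose color is adjacent to $a$.

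The poset $P$ is *$\Gamma$-colored $d$-complete* if it satisfies the first five axioms below. It is *$\Gamma$-colored minuscule* if it satisfies all six.

- **EC.** Elements of equal colors are comparable.
- **AC.** Elements of adjacent colors are comparable.
- **NA.** If one element covers another, their colors are adjacent.
- **I2A.** If $x<y$ are consecutive in $P_a$, then $(x,y)$ contains exactly two elements of $N_a$.
- **Mx1GA.** If $x$ is maximal in $P_a$, at most one element of $N_a$ lies above $x$.
- **Mn1LA.** If $x$ is minimal in $P_a$, at most one element of $N_a$ lies below $x$.

An *ideal* is any downward closed subset $I\subseteq P$. It corresponds to the "split" $(P\setminus I,I)$ of [S1]. An element is *addable* to $I$ if it is minimal in $P\setminus I$, and *removable* from $I$ if it is maximal in $I$. We write $I+x$ and $I-x$ for the resulting ideals.

Let $V$ be the complex vector space with a basis vector $v_I$ for every ideal $I$, and set

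$$X_av_I=\sum_{x\in P_a\text{ addable to }I}v_{I+x},\qquad Y_av_I=\sum_{y\in P_a\text{ removable from }I}v_{I-y}.$$

Under EC each sum has at most one term. We do not assume EC in advance. To say that $X_a$ or $Y_a$ acts in a representation includes saying that its sums are finite.

A *weight function* is a family $h=(h_a)_{a\in\Gamma}$ of complex functions on the set of ideals. It defines commuting operators $H_av_I=h_a(I)v_I$. Consider the following relations, for all $a,b\in\Gamma$.

- **(XX)** $[X_a,[X_a,X_b]]=0$, and $[X_a,X_b]=0$ if $\theta_{ab}=0$.
- **(YY)** The same relations for the $Y_a$.
- **(HX)** $[H_b,X_a]=\theta_{ab}X_a$.
- **(HY)** $[H_b,Y_a]=-\theta_{ab}Y_a$.
- **(XY)** $[X_a,Y_b]=\delta_{ab}H_a$.

Together with $[H_a,H_b]=0$, these are the defining relations of the derived Kac–Moody algebra $\mathfrak g'$ [K, §9.11]. For its Borel subalgebra $\mathfrak b'_+$ one keeps (XX) and (HX). For $\mathfrak b'_-$ one keeps (YY) and (HY).

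We also name two conditions on $h$, each required for all $a$ and $I$.

- **(U)** $h_a(I)$ is an integer $\ge-1$, with equality if and only if some element of $P_a$ is addable to $I$.
- **(L)** $h_a(I)$ is an integer $\le 1$, with equality if and only if some element of $P_a$ is removable from $I$.

Following [S1, Definition 4.4], the weight function $h$ gives

- an *upper $P$-minuscule representation* of $\mathfrak b'_+$ if (XX), (HX) and (U) hold and every $X_a^2=0$;
- a *lower $P$-minuscule representation* of $\mathfrak b'_-$ if (YY), (HY) and (L) hold and every $Y_a^2=0$;
- a *$P$-minuscule representation* of $\mathfrak g'$ if all five families of relations hold and all values of $h$ lie in $\{-1,0,1\}$.

**Theorem** (Strayer [S1, Theorem 12.1]).

*(a) $V$ carries an upper $P$-minuscule representation of $\mathfrak b'_+$ if and only if $P$ is $\Gamma$-colored $d$-complete.*

*(b) $V$ carries a $P$-minuscule representation of $\mathfrak g'$ if and only if $P$ is $\Gamma$-colored minuscule.*

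## 2. Earlier work and what is new

Finite colored minuscule and $d$-complete posets are due to Proctor [P1, P2]. Coloring axioms of the above kind go back to Stembridge [Ste]. Representations on ideals were constructed by Wildberger [W] for finite minuscule posets, and by Green [G1; G2, Theorem 4.1.6(i)] for the doubly infinite "full heaps".

Strayer proved the theorem in [S1] and extended it to multiply laced diagrams in his thesis [S2]. The classification papers [S3, S4] build on it. I know of no other proof of the full theorem.

The proof in [S1] matches coloring axioms with Lie relations one group at a time. It treats first the algebra $\mathfrak n_+$ generated by the raising generators, then $\mathfrak b'_+$, then $\mathfrak g'$. It occupies Sections 5–11 and passes through fifteen auxiliary results.

What is new here is the proof. It consists of two lemmas and two short operator computations, and it invokes no outside result. There are three simplifications.

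1. **The Serre relations are never translated into coloring axioms.** Necessity uses neither (XX) nor $X_a^2=0$. For sufficiency, both are read off from the weights. This removes the $\mathfrak n_+$ stage and the auxiliary axioms ND and I3ND of [S1, §5]. It also shows that (XX) and $X_a^2=0$ are redundant in the definition of an upper $P$-minuscule representation.

2. **One interval inequality, (1) below, gives both NA and I2A.** Only nested ideals need to be compared. So the components, signed path counts and two kinds of weight function of [S1, §6] are not needed.

3. **The weight is defined in a self-dual form**, by two overlapping formulas. Either may be used at each step, which halves the six cases of [S1, Proposition 7.4]. Part (b) then follows from the argument for (a), its dual, and one commutator.

Several ingredients are borrowed. The weight function in Lemma 2 equals Strayer's $\mu$, including his way of counting infinite sets. The count that reconciles its two formulas, and its link to addability, also appear in [S3, §4]. The arguments for EC, AC and Mx1GA in Lemma 1 are streamlined versions of his. Deriving Serre relations from weights is familiar for minuscule weights [G3, Ge]. Identity (3) is the standard up–down computation, as for Young's lattice [Sta].

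## 3. Two lemmas on weights

Comparing matrix entries shows that each of (HX) and (HY) is equivalent to the following rule.

- **(W)** $h_a(I+z)=h_a(I)+\theta_{\kappa(z),a}$ whenever $z$ is addable to $I$.

By *duality* we mean reversing the order of $P$, replacing each ideal by its complement, and negating $h$. This preserves (W), EC, AC, NA and I2A. It exchanges $X_a$ with $Y_a$, (U) with (L), and Mx1GA with Mn1LA.

**Lemma 1.** *If some weight function satisfies (W) and (U), then $P$ is $\Gamma$-colored $d$-complete.*

*Proof.* Fix a color $a$ and an element $x\in P_a$. For finite $D\subseteq P$ put

$$\theta_a(D)=\sum_{z\in D}\theta_{\kappa(z),a}=2|D\cap P_a|-|D\cap N_a|.$$

If $I\subseteq I'$ are ideals with finite difference, adding one element at a time gives $h_a(I')=h_a(I)+\theta_a(I'\setminus I)$. For $z\in P$ let $I_z=\{y:y\not\ge z\}$. This is an ideal whose only addable element is $z$.

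*EC and AC.* Suppose $z$ is incomparable with $x$, and put $I=I_x\cap I_z$. Then $z$ is addable to $I$, and $x$ is addable to both $I$ and $I+z$. So $h_a=-1$ at both ideals, and (W) gives $\theta_{\kappa(z),a}=0$.

*NA and I2A.* Suppose $z<x$. Then $x$ is addable to the ideal $I_z\sqcup[z,x)$, so $h_a(I_z)+\theta_a([z,x))=-1$. Condition (U) at $I_z$ therefore says that

$$\theta_a([z,x))\le0,\quad\text{with equality if and only if }\kappa(z)=a.\tag{1}$$

If $x$ covers $z$, the left side is $\theta_{\kappa(z),a}$. It cannot be $2$, so $\kappa(z)\neq a$. The inequality is then strict, which is NA. If $z<x$ are consecutive in $P_a$, the equality case reads $2-|(z,x)\cap N_a|=0$, which is I2A.

*Mx1GA.* Suppose $x$ is maximal in $P_a$ and distinct elements $u,w\in N_a$ lie above $x$. The set $D=[x,u]\cup[x,w]$ has $\theta_a(D)\le0$, so $h_a\le-1$ at the ideal $I_x\sqcup D$. By (U), some element of $P_a$ is addable to this ideal. But the ideal already contains all of $P_a$, a contradiction. ∎

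**Lemma 2.** *Suppose $P$ satisfies EC, AC, NA and I2A. Then there is a weight function satisfying (W) which also satisfies (U) if Mx1GA holds, and (L) if Mn1LA holds.*

*Proof.* For finite $T\subseteq P$ let $\#T=|T|$. For infinite $T$, let $\#T$ be $1$ plus the total size of those color classes $T\cap P_c$ that are finite. Since $\Gamma$ is finite, $\#T$ is always a nonnegative integer. It is zero only for $T=\varnothing$, and deleting an element of a finite color class lowers it by $1$.

Fix a color $a$. An ideal $I$ cuts the chain $P_a$ into a lower part $P_a\cap I$ and an upper part $P_a\setminus I$. Let $p$ be the greatest element of the lower part and $q$ the least element of the upper part, when they exist. By local finiteness, $p$ exists as soon as the lower part is nonempty and bounded above in $P$, and dually for $q$. Define

$$h_a(I)=\begin{cases}
1-\#A&\text{if $p$ exists, where }A=\{z\in N_a\cap I:z>p\},\\
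\#B-1&\text{if $q$ exists, where }B=\{z\in N_a\setminus I:z<q\},\\
0&\text{if neither exists.}
\end{cases}\tag{2}$$

If both exist, then $p<q$ are consecutive in $P_a$. By AC, all of $N_a\cap I$ lies below $q$ and all of $N_a\setminus I$ lies above $p$. So $A\sqcup B=N_a\cap(p,q)$, and the first two formulas agree by I2A.

*Proof of (W).* Let $z$ be addable to $I$. If $z\in P_a$, then $z$ is the element $q$ for $I$, with $B=\varnothing$. It is also the element $p$ for $I+z$, with $A=\varnothing$. So $h_a$ rises from $-1$ to $1$.

If $z\notin P_a$, then $I$ and $I+z$ cut $P_a$ in the same place. If also $z\notin N_a$, nothing in (2) changes.

Finally let $z\in N_a$. By AC, $z$ lies above the lower part and below the upper part. One of these parts is nonempty, so $p$ or $q$ exists. If $q$ exists, passing to $I+z$ deletes $z$ from $B$. The color class of $z$ in $B$ is finite, since by EC it lies in $[z,q]$. Dually, if $p$ exists, then $z$ joins a finite color class of $A$. Either way $h_a$ drops by $1$.

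*Proof of (U), given Mx1GA.* An addable element of color $a$ can only be $q$.

Suppose $q$ exists. Then $h_a(I)=\#B-1\ge-1$, and we must show that $q$ is addable exactly when $B=\varnothing$. If $q$ is addable, everything below it is in $I$, so $B=\varnothing$. If not, then by local finiteness $q$ covers an element outside $I$, and this element is in $B$ by NA.

Suppose $q$ does not exist. We must show that $h_a(I)\ge0$. If $p$ exists, then the upper part is empty, so $p$ is maximal in $P_a$ and $\#A\le1$ by Mx1GA. Otherwise $h_a(I)=0$.

Definition (2) is self-dual, so the same $h$ satisfies (L) when Mn1LA holds. ∎

## 4. Proof of the theorem

**Part (a).** An upper $P$-minuscule representation satisfies (W) and (U), so Lemma 1 gives necessity.

Conversely, if $P$ is $\Gamma$-colored $d$-complete, Lemma 2 provides $h$ satisfying (W) and (U). We show that any such $h$ gives an upper $P$-minuscule representation. Relation (HX) is (W), and EC holds by Lemma 1.

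By (U), $X_a$ kills $v_I$ unless $h_a(I)=-1$. By (W), $H_a$ therefore acts as $1$ on the image of $X_a$, and as $1+\theta_{ba}\geq0$ on the image of $X_bX_a$. Hence $X_a^2=0$ and $X_aX_bX_a=0$, so

$$[X_a,[X_a,X_b]]=X_a^2X_b-2X_aX_bX_a+X_bX_a^2=0.$$

If $\theta_{ab}=0$, adding an element of color $a$ does not change $h_b$, and vice versa. So $X_aX_bv_I$ and $X_bX_av_I$ both vanish unless $h_a(I)=h_b(I)=-1$. In that case both equal $v_{I+x+y}$, where $x$ and $y$ are the addable elements of colors $a$ and $b$. This proves (XX), and with it part (a).

**Part (b).** Let $\mathrm{add}_a(I)$ and $\mathrm{rem}_a(I)$ count the addable and the removable elements of color $a$. Whenever the operators are defined,

$$[X_a,Y_b]\,v_I=\delta_{ab}\bigl(\mathrm{rem}_a(I)-\mathrm{add}_a(I)\bigr)v_I.\tag{3}$$

To see this, take distinct $x\in P_a$ and $y\in P_b$. In either order, adding $x$ and removing $y$ is possible exactly when $x$ is addable to $I$, $y$ is removable from $I$, and $y\not<x$. So these terms cancel. The terms with $x=y$ give the right side.

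Suppose $h$ gives a $P$-minuscule representation. Then (W) holds, and $h_a=\mathrm{rem}_a-\mathrm{add}_a$ by (XY) and (3). So $h_a(I)=-1$ forces an addable element of color $a$. Conversely, if $x\in P_a$ is addable, then $h_a(I)+2=h_a(I+x)\le1$, so $h_a(I)=-1$. Thus (U) holds, and dually so does (L). By Lemma 1 and its dual, $P$ is $\Gamma$-colored minuscule.

Now suppose $P$ is $\Gamma$-colored minuscule. Lemma 2 provides $h$ satisfying (W), (U) and (L). For any such $h$, the proof of (a) and its dual give (XX), (HX), (YY) and (HY). Conditions (U) and (L) put all values in $\{-1,0,1\}$. Together with EC they also give $h_a=\mathrm{rem}_a-\mathrm{add}_a$, so (3) is (XY). ∎

## 5. Refinements

The proof of the theorem is complete. This section shows that it also yields the more detailed statements in [S1], and the multiply laced case.

**The explicit operators** [S1, Theorem 10.1]. Dualizing part (a) characterizes the lower $P$-minuscule representations, with Mn1LA in place of Mx1GA. The single weight function (2) serves in both cases.

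This function is Strayer's $\mu$. His definition uses the first formula of (2) when $I$ meets $P_a$ and the second otherwise, with value $0$ if the required element $p$ or $q$ does not exist. In that event the other one does not exist either, so (2) also gives $0$.

**Corollary** ([S1, Corollary 10.4 and Theorem 11.2]). *For a weight function $h$, each of the following is equivalent to the conjunction of (W), (U) and (L).*

1. *$h$ gives a $P$-minuscule representation of $\mathfrak g'$.*
2. *$h$ gives both an upper and a lower $P$-minuscule representation.*
3. *$h$ gives representations of $\mathfrak b'_\pm$, and $h_a(I)$ is $-1$ if $\mathrm{add}_a(I)>0$, is $1$ if $\mathrm{rem}_a(I)>0$, and is $0$ otherwise.*
4. *$h$ gives representations of $\mathfrak b'_\pm$ with $X_a^2=Y_a^2=0$ and $[X_a,Y_a]=H_a$ for all $a$.*

*Such an $h$ exists if and only if $P$ is $\Gamma$-colored minuscule. It is then unique and is given by formula (2).*

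*Proof.* Section 4 shows that (W), (U) and (L) imply all four statements. Conversely, each statement includes (HX), hence (W). Conditions (U) and (L) were derived from statement 1 in Section 4, and they are immediate from statements 2 and 3.

Under statement 4 we have $\mathrm{add}_a(I)+\mathrm{rem}_a(I)\le1$. Indeed, two addable elements of color $a$, two removable ones, or one of each would make $X_a^2$ or $Y_a^2$ nonzero. Since $h_a=\mathrm{rem}_a-\mathrm{add}_a$ by identity (3), conditions (U) and (L) follow.

Existence is part (b) of the theorem. Uniqueness holds because (U) and (L) prescribe every value of $h$. ∎

**Multiply laced diagrams** (compare [S2]). Let $(\theta_{ab})$ be any generalized Cartan matrix, and call $a$ and $b$ adjacent if $\theta_{ab}<0$. In I2A, Mx1GA and Mn1LA, count each $z\in N_a$ with multiplicity $-\theta_{\kappa(z),a}$. Read (XX) as $(\operatorname{ad}X_a)^{1-\theta_{ba}}X_b=0$ for $a\ne b$, and likewise (YY).

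Sections 3 and 4 remain valid when all subsets of $N_a$ are counted with these multiplicities, with two adjustments.

- In the last step of Lemma 1, allow $u=w$ when this element has multiplicity at least $2$.
- In the proof of (XX), the argument given covers $\theta_{ba}\in\{0,-1\}$. If $\theta_{ba}\le-2$, the relation holds because every term of $(\operatorname{ad}X_a)^3X_b$ contains the factor $X_a^2=0$.

## References

Statement numbers for [S1] refer to the arXiv version dated June 17, 2019.

[Ge] M. Geck, *Minuscule weights and Chevalley groups*, arXiv:1603.07179.

[G1] R. M. Green, *Full heaps and representations of affine Kac–Moody algebras*, Int. Electron. J. Algebra 2 (2007); arXiv:math/0605768.

[G2] R. M. Green, *Combinatorics of Minuscule Representations*, Cambridge University Press, 2013.

[G3] R. M. Green, *Representations of Lie algebras arising from polytopes*, arXiv:0704.2254.

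[K] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[P1] R. A. Proctor, *Bruhat lattices, plane partition generating functions, and minuscule representations*, European J. Combin. 5 (1984), 331–350.

[P2] R. A. Proctor, *Minuscule elements of Weyl groups, the numbers game, and $d$-complete posets*, J. Algebra 213 (1999), 272–303.

[Sta] R. P. Stanley, *Differential posets*, J. Amer. Math. Soc. 1 (1988), 919–961.

[Ste] J. R. Stembridge, *Minuscule elements of Weyl groups*, J. Algebra 235 (2001), 722–743.

[S1] M. C. Strayer, *Unified characterizations of minuscule Kac–Moody representations built from colored posets*, Electron. J. Combin. 27(2) (2020), #P2.42; arXiv:1808.05200.

[S2] M. C. Strayer, *Characterization and classification of minuscule Kac–Moody representations built from colored posets*, Ph.D. thesis, University of North Carolina at Chapel Hill, 2019.

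[S3] M. C. Strayer, *Classifications of $\Gamma$-colored $d$-complete posets and upper $P$-minuscule Borel representations*, Electron. J. Combin. 28(1) (2021), #P1.15; arXiv:2008.06745.

[S4] M. C. Strayer, *Classifications of $\Gamma$-colored minuscule posets and $P$-minuscule Kac–Moody representations*, arXiv:2012.15787.

[W] N. J. Wildberger, *A combinatorial construction for simply-laced Lie algebras*, Adv. in Appl. Math. 30 (2003), 385–396.
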